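# Upper functions of arbitrary Lévy processes: an exact test without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $\limsup_{t\downarrow0}|X_t|/f(t)$ in terms of the Lévy triplet, for every Lévy process $X$ in $\mathbb R^d$ and every positive non-decreasing $f$. We do the same for the one-sided quantity $\limsup_{t\downarrow0} X_t^+/f(t)$. This removes all the hypotheses from Kühn's integral test and from the formulas of Savov and Einmahl. We also show that Khintchine's classical test holds with exact constants, which answers a question of González Cázares, Kramer-Bang and Mijatović.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with $X_0=0$ and triplet $(b,Q,\nu)$, relative to the cutoff $1_{\{|y|\le1\}}$. Throughout, $f:(0,1]\to(0,\infty)$ is an **arbitrary non-decreasing function**. By Blumenthal's zero–one law,
$$L(X)=\limsup_{t\downarrow0}\frac{|X_t|}{f(t)}\qquad\text{and, for }d=1,\qquad L^+(X)=\limsup_{t\downarrow0}\frac{X_t^+}{f(t)}$$
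are almost surely constants in $[0,\infty]$. Since $f$ is monotone, they do not change if the numerators are replaced by their running suprema.

For $r>0$ and a unit vector $u$, put $\bar\nu(r)=\nu(|y|>r)$ and
$$b(r)=b+\int y\,(1_{\{|y|\le r\}}-1_{\{|y|\le1\}})\,\nu(dy),\qquad V_u(r)=u\cdot Qu+\int_{|y|\le r}(u\cdot y)^2\,\nu(dy).$$
For a function $F(t,x)\ge0$ that is non-increasing in $x$, define
$$\operatorname{crit}[F]=\inf\Big\{\lambda>0:\int_0^1F(t,\lambda f(t))\,\frac{dt}t<\infty\Big\},\qquad\inf\emptyset=\infty .$$

### 1.1. Previously known results

**The zero–infinity test.** Kühn [11, Theorem 2.1] assumes $Q=0$, the sector condition $|\operatorname{Im}\psi|\le C\operatorname{Re}\psi$ on the characteristic exponent, and one of the following:

- **(A1)** $\int_{|y|\le r}|y|^2\nu(dy)\le Mr^2\bar\nu(r)$ for small $r$.
- **(A2)** $\int_{\{f(t)>r\}}f(t)^{-2}dt\le Mf^{-1}(r)/r^2$ for $r<1$.

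She proves that $L=0$ if $\int_0^1\bar\nu(cf(t))\,dt<\infty$ for some $c>0$, and that $L=\infty$ otherwise. In dimension one, a test of this kind is due to Wee and Kim [16].

**Finite non-zero values.** Bertoin, Doney and Maller [4] treated power functions in dimension one. Savov [14] extended their formula for $f(t)=\sqrt t$ to other regular $f$. The most general formula I know of is Einmahl's [6, Theorem 2.3]. He assumes that:

- $Q=0$, $f$ is continuous and increasing, and $\int_0^1\bar\nu(f(t))\,dt<\infty$;
- $f(t)/t\to\infty$, and $f(t)/t^a$ is non-decreasing near $0$ for some $a>1/3$;
- for each $\varepsilon>0$, $f(s)/f(t)\ge(1-\varepsilon)s/t$ for all small $s\le t$.

With $V=\sup_uV_u$, his conclusion is
$$L=\operatorname{crit}\big[\exp\{-x^2/(2tV(f(t)))\}\big].\tag{1}$$

**The one-sided problem.** For power functions, [4, Section 3] decides whether $L^+$ is zero, finite or infinite. The finite value in Theorem 3.1(v) of that paper is not identified there. See Savov [15] for further one-sided results.

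**Khintchine's test.** For general $f$ there is Khintchine's test [9], which uses the marginal laws instead of the triplet. In the form proved by González Cázares, Kramer-Bang and Mijatović [7, Lemma 2.3], for real $X$ that is not compound Poisson with drift, it reads
$$\int_0^1\! P\big(|X_t|>\tfrac R4f(t)\big)\frac{dt}t<\infty\ \Rightarrow\ L\le R,\qquad \int_0^1\! P\big(|X_t|>8Rf(t)\big)\frac{dt}t=\infty\ \Rightarrow\ L\ge R.$$
They ask whether $R/4$ and $8R$ can both be replaced by $R$ [7, Remark 2.4]. For sums of independent random variables, criteria with general norming sequences were studied by Martikainen and Petrov [13].

### 1.2. New results

Let $d=1$. List the sizes of the positive jumps in decreasing order by setting
$$q(v)=\inf\{y>0:\nu((y,\infty))\le v\},\qquad v>0 .$$
For $v>0$ and $\theta\ge0$, define the truncated Laplace exponent
$$\begin{aligned}\Psi_v(\theta)={}&b\theta+\tfrac12Q\theta^2+\int_{y<0}\big(e^{\theta y}-1-\theta y1_{\{y\ge-1\}}\big)\nu(dy)\\&+\int_0^\infty\Big((e^{\theta q(w)}-1)1_{\{w>v\}}-\theta q(w)1_{\{q(w)\le1\}}\Big)dw .\end{aligned}$$
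It is always finite. For an integer $k\ge1$, put
$$\Phi_k(t,x)=t^k\!\!\int_{0<v_1<\dots<v_k}\!\!e^{-tv_k}\,\inf_{\theta\ge0}\exp\Big\{t\Psi_{v_k}(\theta)+\theta\Big(\sum_{i=1}^kq(v_i)-x\Big)\Big\}\,dv_1\cdots dv_k .$$
This function is computed from the triplet alone. It treats the $k$ largest positive jumps exactly and applies Chernoff's bound to the rest.

**Theorem 1.** *For every real Lévy process, every non-decreasing $f>0$ and every $k\ge1$,*
$$\frac k{k+1}\operatorname{crit}[\Phi_k]\ \le\ L^+(X)\ \le\ \operatorname{crit}[\Phi_k].\tag{2}$$
*Hence $L^+(X)=\lim_{k\to\infty}\operatorname{crit}[\Phi_k]$. For each $k$, both constants in (2) are optimal. In any dimension, $L(X)=\sup_{|u|=1}L^+(u\cdot X)$.*

The case $k=1$ already gives an unconditional replacement for Kühn's test. For each of the $2d$ coordinate processes $\pm X^j$, form the double integral
$$\int_0^1\!\!\int_0^\infty\inf_{\theta\ge0}\exp\big\{t\Psi_v(\theta)-tv+\theta q(v)-\theta\lambda f(t)\big\}\,dv\,dt .$$
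Then $L(X)=0$ if and only if these integrals are finite for every $\lambda>0$. Likewise, $L(X)<\infty$ if and only if they are finite for some $\lambda>0$.

If $X$ has no positive jumps, then $q=0$ and $\Phi_k$ does not depend on $k$. In that case
$$L^+(X)=\operatorname{crit}\big[\inf\nolimits_{\theta\ge0}Ee^{\theta(X_t-x)}\big].\tag{3}$$
This identifies the constant in [4, Theorem 3.1(v)], because the compensated positive jumps are negligible there by [4, Theorem 2.1].

The second theorem answers the question from [7] affirmatively and adds a one-sided version.

**Theorem 2.** *For every Lévy process and every non-decreasing $f>0$,*
$$L(X)=\operatorname{crit}[P(|X_t|\ge x)],\qquad\text{and if }d=1,\qquad L^+(X)=\operatorname{crit}[P(X_t\ge x)].$$

Under a mild doubling condition the answer has a closed form. Put
$$G_u(t,x)=\exp\Big\{-\frac{\big((x-t\,u\cdot b(f(t)))^+\big)^2}{2tV_u(f(t))}\Big\},$$
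with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Consider the following conditions.

- **(D1)** For some $K$, $\bar\nu(r/2)\le K\bar\nu(r)$ for all small $r$.
- **(D2)** For some $K>1$, $f(t/K)\le f(t)/2$ for all small $t$.
- **(H$_m$)** $\int_0^1\int\min\{1,|y|^m/f(t)^m\}\,\nu(dy)\,dt<\infty$.

**Theorem 3.** *Let $X$ be any Lévy process in $\mathbb R^d$.*

1. *If (H$_m$) holds for some $m\ge2$, then $L^+(u\cdot X)=\operatorname{crit}[G_u]$ for every unit vector $u$, and $L(X)=\sup_u\operatorname{crit}[G_u]$.*
2. *Assume (D1) or (D2). If $\int_0^1\bar\nu(f(t))\,dt=\infty$, then $L(X)=\infty$. Otherwise (H$_m$) holds for some $m$, so part 1 applies.*
3. *If $Q=0$ and (H$_2$) holds, then $L(X)=\limsup_{t\downarrow0}t|b(f(t))|/f(t)$.*

Condition (A1) implies (D1), and (A2) implies (D2); see the end of Section 5. Compared with (1), the requirement $a>1/3$ becomes $a>0$ and the other regularity conditions on $f$ disappear. The formula also holds in each direction separately. Section 6 shows that it can fail without doubling.

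We do not treat negative values of $\limsup X_t/f(t)$, or the Lévy-type processes also studied in [11].

## 2. A reverse Chernoff inequality

The following lemma says that Chernoff's bound is sharp up to one jump and a slight rescaling. Lower bounds by exponential tilting go back to Cramér. Uniform bounds in a related spirit were obtained by Jain and Pruitt [8] and by Klass and Nowicki [10].

We use Chen's Poincaré inequality [5]. If $\xi$ is infinitely divisible with Gaussian variance $\sigma^2$ and Lévy measure $\mu$, and $\phi$ is smooth and bounded with bounded derivatives, then
$$\operatorname{Var}\phi(\xi)\le\sigma^2E\phi'(\xi)^2+\int E\big(\phi(\xi+y)-\phi(\xi)\big)^2\mu(dy).\tag{4}$$

**Lemma 4.** *For each $\rho\in(0,1)$ there is $c_\rho>0$ with the following property. If $Y$ is a real Lévy process whose Lévy measure is carried by $(-\infty,r]$, where $r\ge0$, then*
$$P\big(Y_{\rho t}\ge\rho(z-r)\big)\ge c_\rho\inf_{\theta\ge0}Ee^{\theta(Y_t-z)}\qquad(t>0,\ z\in\mathbb R).$$

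*Proof.* Put $\xi=Y_{\rho t}$, $w=\rho(z-r)$ and $p=P(\xi\ge w)$. The function $K(\theta)=\log Ee^{\theta\xi}$ is finite for $\theta\ge0$, and
$$Ee^{\theta(Y_t-z)}=\exp\{-(\theta w-K(\theta))/\rho-\theta r\}.\tag{5}$$
If $p\ge\frac12$, the claim holds for any $c_\rho\le\frac12$. If $p=0$, then $Ee^{\theta(\xi-w)}\to0$ as $\theta\to\infty$, so the infimum is $0$. Assume from now on that $0<p<\frac12$.

*Step 1: tilt the median to $w$.* The map $\theta\mapsto E[e^{\theta\xi-K(\theta)};\xi\ge w]$ is continuous and equals $p$ at $0$. It tends to $1$ as $\theta\to\infty$, because $E[e^{\theta(\xi-w)};\xi<w]\to0$ while $E[e^{\theta(\xi-w)};\xi\ge w]\ge p$. So it equals $\frac12$ at some $\theta>0$. Multiplying $Y$, $z$ and $r$ by this $\theta$, we may assume $\theta=1$.

Put $d\tilde P=e^{\xi-K(1)}dP$ and $J=w-K(1)$. Let $\sigma^2$ and $\mu$ be the Gaussian variance and Lévy measure of $\xi$ under $P$. Under $\tilde P$ they are $\sigma^2$ and $e^y\mu(dy)$. Set
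$$D=K(1)-2K(\tfrac12)=\frac{\sigma^2}4+\int(e^{y/2}-1)^2\mu(dy).$$
Since $\frac12=\tilde P(\xi<w)\le\tilde Ee^{(w-\xi)/2}=e^{(J-D)/2}$, we have
$$0\le D\le J+\log4.\tag{6}$$

*Step 2: there is mass just above the median.* Put $B=e^{J+r+1}p$. By the definition of $\tilde P$,
$$\tilde P(w\le\xi\le w+r+1+a)\le e^aB\qquad(a\ge0).\tag{7}$$
We claim that $B\ge1/(200(J+2))$. If $B\ge\frac14$, this follows from $J\ge-\log 4$.

Suppose $B<\frac14$. Then $\tilde P(\xi>w+r+1)\ge\frac14$. Choose a smooth $\phi$ with $0\le\phi'\le2$ that equals $0$ on $(-\infty,w+r]$ and $1$ on $[w+r+1,\infty)$. Under $\tilde P$, the variable $\phi(\xi)$ equals $0$ with probability at least $\frac12$ and equals $1$ with probability at least $\frac14$. Its variance is therefore at least $\frac18$.

We have $|\phi(\xi+y)-\phi(\xi)|\le\min(1,2|y|)$. For $0<y\le r$, this difference vanishes unless $w\le\xi\le w+r+1$. For $y<0$, it vanishes unless $w\le\xi\le w+r+1+|y|$. Applying (4) under $\tilde P$ and using (7) gives
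$$\frac18\le B\Big(4\sigma^2+\int\min(1,4y^2)\,e^{y^+}\mu(dy)\Big)\le25BD .$$
The last step uses $(e^{y/2}-1)^2=e^{y^+}(1-e^{-|y|/2})^2$ and $1-e^{-|y|/2}\ge\frac15\min(1,2|y|)$. Together with (6), this proves the claim.

*Step 3.* The function $e^{(1/\rho-1)J}/(J+2)$ has a positive infimum over $J\ge-\log4$. Hence
$$p\ge\frac{e^{-J-r}}{200e\,(J+2)}\ge c_\rho\,e^{-J/\rho-r}.$$
By (5) with $\theta=1$, this proves the lemma. ∎

## 3. Tail estimates and a maximal inequality

**Proposition 5.** *Let $k\ge1$ and $\rho=k/(k+1)$. There is a constant $C_k$, depending only on $k$, such that for every real Lévy process, every $t>0$ and every $x\in\mathbb R$,*
$$P(X_t\ge x)\le\Phi_k(t,x)\le C_k\,P(X_{\rho t}\ge\rho x),\tag{8}$$
$$P\big(X_s\ge xs/t\text{ for some }s\in[t,2t]\big)\le2^k\,\Phi_k(t,x).\tag{9}$$

*Proof.* On $(0,\infty)$, the image of Lebesgue measure under $q$ is $\nu$. We may therefore construct the positive jumps of $X$ from a Poisson process $\Pi$ on $(0,\infty)^2$ with Lebesgue intensity, where an atom $(s,v)$ produces a jump $q(v)\ge0$ at time $s$. Call $v$ the *label* of the atom. Define
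$$Y^v_t=X_t-\sum_{(s,w)\in\Pi:\ s\le t,\ w\le v}q(w).$$
This is a Lévy process with no jumps larger than $q(v)$, and $Ee^{\theta Y_t^v}=e^{t\Psi_v(\theta)}$. It is independent of the atoms with label at most $v$.

Below, integrals are over $0<v_1<\dots<v_k$, and $S=q(v_1)+\dots+q(v_k)$. Decompose according to the $k$ smallest labels among the atoms with time at most $t$. The multivariate Mecke formula [12, Theorem 4.4] gives
$$P(X_t\ge x)=t^k\int e^{-tv_k}P(Y_t^{v_k}\ge x-S)\,dv.\tag{10}$$
Chernoff's bound now gives the first inequality in (8).

For the second, put $r=q(v_k)$. Since $q$ is non-increasing, $S\ge kr$. This is equivalent to $\rho x-S\le\rho(x-S-r)$. By Lemma 4,
$$P(Y^{v_k}_{\rho t}\ge\rho x-S)\ge c_\rho\inf_{\theta\ge0}e^{t\Psi_{v_k}(\theta)-\theta(x-S)}.$$
Insert this into (10), taken at $(\rho t,\rho x)$, and use $e^{-\rho tv_k}\ge e^{-tv_k}$. The result is $P(X_{\rho t}\ge\rho x)\ge c_\rho\rho^k\Phi_k(t,x)$.

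For (9), suppose that $X_s\ge xs/t$ for some $s\in[t,2t]$. Take the $k$ atoms with the smallest labels $v_1<\dots<v_k$ among those with time at most $s$. Their times are at most $2t$, and no other atom lies in $(0,t]\times(0,v_k]$. Moreover, since $S\ge0$,
$$Y_s^{v_k}=X_s-S\ge(x-S)s/t .$$
The probability in (9) is at most the expected number of $k$-tuples of atoms with these properties. By the Mecke formula, that number is at most
$$(2t)^k\int e^{-tv_k}P\big(Y_s^{v_k}\ge(x-S)s/t\text{ for some }s\ge t\big)\,dv.$$

Fix $\theta\ge0$ and put $a=\theta(x-S)-t\Psi_{v_k}(\theta)$. If $a\ge0$, then on the last event the positive mean-one martingale $\exp\{\theta Y_s^{v_k}-s\Psi_{v_k}(\theta)\}$ reaches the level $e^{as/t}\ge e^a$. The event therefore has probability at most $e^{-a}$. If $a<0$, this bound is trivial. Taking the infimum over $\theta$ gives (9). ∎

## 4. Proofs of Theorems 1 and 2

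In Sections 4.1 and 4.2, $X$ is real, $\lambda>0$, and
$$I=\int_0^1P(X_t\ge\lambda f(t))\,\frac{dt}t .$$

### 4.1. If $I<\infty$, then $L^+\le\lambda$

Fix $k$ and put $\rho=k/(k+1)\ge\frac12$. By Tonelli's theorem there is $t_0\in(\rho,1]$ such that the sequence $t_n=\rho^nt_0$ satisfies
$$\sum_nP(X_{t_n}\ge\lambda f(t_n))<\infty.$$
Apply (9) and (8) with $t=t_n$ and $x=\lambda f(t_{n+1})/\rho$. For $s\in[t_n,t_{n-1}]\subset[t_n,2t_n]$ we have $xs/t_n\le\lambda\rho^{-2}f(s)$. Therefore
$$P\big(X_s\ge\lambda\rho^{-2}f(s)\text{ for some }s\in[t_n,t_{n-1}]\big)\le2^kC_k\,P\big(X_{t_{n+1}}\ge\lambda f(t_{n+1})\big).$$
By the Borel–Cantelli lemma, $L^+\le\lambda\rho^{-2}$. Now let $k\to\infty$.

### 4.2. If $I=\infty$, then $L^+\ge\lambda$

*Step 1: pass to the ladder process.* Delete the jumps of modulus greater than $1$. Then add an independent compound Poisson process with bounded jumps, chosen to make the mean zero. The new process agrees with $X$ up to an exponential time. Thus $L^+$ is unchanged, and $P(X_t\ge x)$ changes by $O(t)$ uniformly in $x$. So we may assume $EX_1=0$. Since $I=\infty$, the process is not identically zero, and hence it oscillates.

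We use standard facts from [3, Chapter VI]. Since $\int_0^1P(X_t>0)\,dt/t=\infty$, Rogozin's criterion shows that $0$ is regular for $(0,\infty)$. Let $T$ be the inverse local time at the supremum, and let $H_v=\sup_{s\le T_v}X_s$. Then $(T,H)$ is an unkilled bivariate subordinator, with $T_v>0$ for $v>0$ and $T_v\to0$ as $v\to0$. Its Laplace exponent is given by Fristedt's formula:
$$\kappa(\alpha,\beta)=c\exp\int_0^\infty E\big[e^{-t}-e^{-\alpha t-\beta X_t};X_t\ge0\big]\frac{dt}t .$$

For $\alpha,\beta>0$, compute $\log(\kappa(\alpha+1,\beta)/\kappa(\alpha,\beta))$ once by this formula and once by Frullani's integral. This gives
$$\int_0^\infty E\big[(1-e^{-t})e^{-\alpha t-\beta X_t};X_t\ge0\big]\frac{dt}t=\int_0^\infty E\big[(1-e^{-T_v})e^{-\alpha T_v-\beta H_v}\big]\frac{dv}v .$$
Uniqueness of Laplace transforms yields a known identity (see Alili and Chaumont [1]):
$$P(X_t\in dx)\,\frac{dt}t=\int_0^\infty P(T_v\in dt,H_v\in dx)\,\frac{dv}v\qquad(t>0,\ x\ge0).$$

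Put $A_v(\alpha)=\{0<T_v\le1,\ H_v\ge\alpha f(T_v)\}$. The identity gives $\int_0^\infty P(A_v(\lambda))\,dv/v=I=\infty$. Since $P(T_v\le1)\le e^{1-v\kappa(1,0)}$, large $v$ contribute a finite amount. Hence
$$\int_0^{v_0}P(A_v(\lambda))\,\frac{dv}v=\infty\qquad\text{for every }v_0>0.\tag{11}$$

*Step 2: a second moment bound.* Suppose, for a contradiction, that $L^+<\lambda'<\lambda$. Then almost surely $A_v(\lambda')$ fails for all small $v$. Choose $v_0>0$ such that
$$P\Big(\int_0^{v_0}1_{A_v(\lambda')}\,dv>0\Big)\le\frac14.$$
Fix $a\in(0,v_0)$ and set
$$N(\alpha)=\int_a^{v_0}1_{A_v(\alpha)}\frac{dv}v,\qquad M(\alpha)=EN(\alpha)\le\log(v_0/a).$$

Let $\lambda'\le\beta<\alpha$, $\eta=1-\beta/\alpha$ and $v<w$. By exchangeability of increments, $E[H_v\mid T_w,H_w]=(v/w)H_w$ when $v/w$ is rational. By monotonicity the same holds for all $v<w$. Since $H_w>0$ on $A_w(\alpha)$, Markov's inequality gives
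$$P\big(A_w(\alpha),\,H_v>\eta H_w\big)\le\min\Big(1,\frac v{\eta w}\Big)P(A_w(\alpha)).$$
On $A_w(\alpha)\cap\{H_v\le\eta H_w\}$ we have almost surely $0<T_w-T_v\le1$ and
$$H_w-H_v\ge\beta f(T_w)\ge\beta f(T_w-T_v).$$
By independence and stationarity of increments, it follows that
$$P\big(A_v(\alpha)\cap A_w(\alpha)\big)\le\min\Big(1,\frac v{\eta w}\Big)P(A_w(\alpha))+P(A_v(\alpha))\,P(A_{w-v}(\beta)).$$

Integrate this against $dv\,dw/(vw)$ over $a<v<w<v_0$, using
$$\int_0^w\min\Big(1,\frac v{\eta w}\Big)\frac{dv}v=1+\log\frac1\eta,\qquad\int_v^{v_0}P(A_{w-v}(\beta))\frac{dw}w\le\log2+M(\beta).$$
The second bound comes from splitting the integral at $w=2v$. We obtain
$$EN(\alpha)^2\le2M(\alpha)\big(2+\log(1/\eta)+M(\beta)\big).$$
By Cauchy–Schwarz, $M(\alpha)^2\le P(N(\alpha)>0)\,EN(\alpha)^2\le\frac14EN(\alpha)^2$. Therefore
$$M(\alpha)\le1+\tfrac12\log\frac\alpha{\alpha-\beta}+\tfrac12M(\beta).\tag{12}$$

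*Step 3: iterate.* We absorb the last term by the iteration familiar from elliptic regularity theory. Apply (12) to consecutive terms of $\alpha_j=\lambda'+2^{-j}(\lambda-\lambda')$. The remainder $2^{-j}M(\alpha_j)$ tends to $0$, because $M\le\log(v_0/a)$. Thus
$$M(\lambda)\le\sum_{j\ge0}2^{-j}\Big(1+\frac12\log\frac{2^{j+1}\lambda}{\lambda-\lambda'}\Big)<\infty .$$
This bound does not depend on $a$. Letting $a\downarrow0$ contradicts (11).

### 4.3. Conclusion

Sections 4.1 and 4.2 show that $L^+=\operatorname{crit}[P(X_t\ge x)]$.

In $\mathbb R^d$, given $\varepsilon\in(0,1)$, choose a finite set $U$ of unit vectors such that $\max_{u\in U}u\cdot y\ge(1-\varepsilon)|y|$ for all $y$. Then
$$(1-\varepsilon)L(X)\le\max_{u\in U}L^+(u\cdot X)\le\sup_{|u|=1}L^+(u\cdot X)\le L(X).$$
For any unit vector $u'$ we also have
$$P(u'\cdot X_t\ge x)\le P(|X_t|\ge x)\le\sum_{u\in U}P\big(u\cdot X_t\ge(1-\varepsilon)x\big).$$
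Letting $\varepsilon\downarrow0$ gives $L(X)=\sup_uL^+(u\cdot X)=\operatorname{crit}[P(|X_t|\ge x)]$. This proves Theorem 2.

By (8) and the monotonicity of $f$, with $\rho=k/(k+1)$,
$$P(X_t\ge\lambda f(t))\le\Phi_k(t,\lambda f(t))\le C_kP\big(X_{\rho t}\ge\rho\lambda f(\rho t)\big).$$
Together with Theorem 2, this gives (2). The optimality of the constants is shown in Section 6. ∎

## 5. Proof of Theorem 3

We need a Fuk–Nagaev type inequality and its converse. Third-moment inequalities of this kind are the main tool in [6].

**Lemma 6.** *Let $Y$ be a centred real Lévy process whose Lévy measure $\mu$ is carried by $[-1,1]$. Let $m\ge3$ be an integer, and put*
$$s^2=\operatorname{Var}Y_1,\qquad\varepsilon=\int|y|^m\mu(dy),\qquad g(x)=e^{-(x^+)^2/(2s^2)}.$$
*For $\rho,\delta\in(0,1)$ there is $C=C(m,\rho,\delta)$ such that for all $x\in\mathbb R$,*
$$P\big(Y_{1/\rho}\ge(x+\delta)/\rho\big)\le g(x)+C\varepsilon,\tag{13}$$
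$$g(x)\le C\,P\big(Y_\rho\ge\rho(x-2\delta)\big)+C\varepsilon.\tag{14}$$

*Proof.* The case $s=0$ is trivial, so let $s>0$. Let $\gamma>0$ be sufficiently small, depending only on $\rho$.

Given $z\ge\delta$, put $\eta=\gamma s^2/z$. Write $Y=Y'+Y''$, where $Y''$ is the compensated sum of the jumps of modulus greater than $\eta$. Put $K(\theta)=\log Ee^{\theta Y_1'}$ and $v=\operatorname{Var}Y_1''$. Since $v\le s^2$ and $v\le\varepsilon\eta^{2-m}$,
$$v^{m-1}\le\varepsilon(z/\gamma)^{m-2}.\tag{15}$$
The Rosenthal–Kunita inequality [2, Theorem 4.4.23] states that $E|Y''_t|^n\le C_n\big(t\int|y|^n\mu(dy)+(tv)^{n/2}\big)$ for $n\ge2$. Take $n=2m-2\ge m$ and use (15) and Markov's inequality. This gives
$$P(|Y_t''|\ge\gamma z)\le C\varepsilon\qquad(t\le1/\rho).\tag{16}$$

*Proof of (13).* We may assume $x>0$. Take $z=x+\delta$ and $\theta=z/s^2$. Since $\theta\eta=\gamma$, we have $K(\theta)\le e^\gamma\theta^2s^2/2$. For small $\gamma$, Chernoff's bound gives
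$$P\big(Y'_{1/\rho}\ge(1-\gamma)z/\rho\big)\le\exp\Big\{-\frac{z^2}{\rho s^2}\Big(1-\gamma-\frac{e^\gamma}2\Big)\Big\}\le g(z)\le g(x).$$
Combining this with (16) proves (13).

*Proof of (14).* Take $z=\max(x,s)$, so that $g(x)\le\sqrt e\,g(z)$. There are three cases.

If $z<\delta$, Cantelli's inequality gives $P(Y_\rho\ge\rho(x-2\delta))\ge P(Y_\rho\ge-\rho\delta)\ge\rho/2$, which suffices.

If $z\ge\delta$ and $v>\gamma s^2$, then (15) gives $g(z)\le C(s^2/z^2)^{m-1}\le C\varepsilon$.

Finally, let $z\ge\delta$ and $v\le\gamma s^2$. On $[0,2z/s^2]$ we then have $K''\ge\tilde s^2:=(1-\gamma)e^{-2\gamma}s^2$. Put $z'=(1+2\gamma/\rho)z$. For small $\gamma$, the point $z'/\tilde s^2$ lies in this interval, and so $K'(z'/\tilde s^2)\ge z'$. The supremum below is therefore attained in the interval, and for small $\gamma$,
$$\sup_{\theta\ge0}(\theta z'-K(\theta))\le\frac{z'^2}{2\tilde s^2}\le\frac{z^2}{2\sqrt\rho\,s^2}.$$
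Apply Lemma 4 to $Y'$ with ratio $\sqrt\rho$, time $\sqrt\rho$, level $\sqrt\rho\,z'$ and jump bound $\eta$. It gives
$$P(Y'_\rho\ge\rho z'-\sqrt\rho\,\eta)\ge c_{\sqrt\rho}\,g(z).$$
Since $s\le z$, we have $\eta\le\gamma z$, so $\rho z'-\sqrt\rho\,\eta\ge\rho z+\gamma z$. By (16), $P(Y_\rho\ge\rho z)\ge c_{\sqrt\rho}\,g(z)-C\varepsilon$. As $z\ge x$, this proves (14). ∎

**Part 1.** Increasing $m$ weakens (H$_m$), so we may assume that $m\ge3$ is an integer. Put
$$\varepsilon_t=t\int\min\{1,|y|^m/f(t)^m\}\,\nu(dy),$$
so that $\int_0^1\varepsilon_t\,dt/t<\infty$.

Fix $t$, and let $\hat X$ be $X$ with the jumps of norm greater than $f(t)$ removed. Then $P(X_{\tau t}\ne\hat X_{\tau t})\le\tau\varepsilon_t$ for $\tau>0$. Apply Lemma 6 to
$$Y_\tau=\frac{u\cdot(\hat X_{\tau t}-\tau t\,b(f(t)))}{f(t)},\qquad x=\lambda-\frac{t\,u\cdot b(f(t))}{f(t)}.$$
Here $\varepsilon\le\varepsilon_t$ and $g(x)=G_u(t,\lambda f(t))$. Since $f$ is monotone, we obtain for $t\le\rho$ and $\lambda>2\delta$
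$$P\Big(u\cdot X_{t/\rho}\ge\frac{\lambda+\delta}\rho f(t/\rho)\Big)\le G_u(t,\lambda f(t))+C\varepsilon_t,$$
$$G_u(t,\lambda f(t))\le C\,P\big(u\cdot X_{\rho t}\ge\rho(\lambda-2\delta)f(\rho t)\big)+C\varepsilon_t.$$
Integrate against $dt/t$, and let $\rho\uparrow1$ and $\delta\downarrow0$. This shows that $\operatorname{crit}[G_u]=\operatorname{crit}[P(u\cdot X_t\ge x)]$. Theorems 1 and 2 complete the proof.

**Part 2.** For a fixed small $t_0$, put $A(c)=\int_0^{t_0}\big(1+\bar\nu(cf(t))\big)dt$. There is $K'$ such that $A(c/2)\le K'A(c)$ for all $c>0$. Under (D1) this holds pointwise for the integrands. Under (D2) it follows from $f(t)/2\ge f(t/K)$ and a change of variables.

If $A(1)=\infty$, then $A(c)=\infty$ for all $c$. Almost surely there are then arbitrarily small $t$ with $|\Delta X_t|>cf(t)$. At such a time, $|X_t|$ or $|X_{t-}|$ exceeds $cf(t)/2$. Hence $L\ge c/2$ for every $c$.

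If $A(1)<\infty$, use
$$\int\min\{1,|y|^m/r^m\}\,\nu(dy)\le\sum_{j\ge0}2^{-jm}\,\bar\nu(2^{-j-1}r).$$
This gives (H$_m$) as soon as $2^m>K'$.

**Part 3.** Put $h(r)=\int\min\{1,|y|^2/r^2\}\,\nu(dy)$ and $\ell=\limsup_{t\downarrow0} t|b(f(t))|/f(t)$. Truncation and Chebyshev's inequality give
$$P\big(|X_t-tb(f(t))|\ge\delta f(t)\big)\le\delta^{-2}\,t\,h(f(t))\qquad(0<\delta\le1).$$
By (H$_2$) and Theorem 2, $L\le\ell$. The function $h\circ f$ is non-increasing and integrable, so $t\,h(f(t))\to0$. Thus $(X_t-tb(f(t)))/f(t)\to0$ in probability. Take a sequence of times realising $\ell$ and pass to an almost surely convergent subsequence. This gives $L\ge\ell$. ∎

**Recovering the earlier results.** Under (A1), $\bar\nu(r/2)\le4h(r)\le4(M+1)\bar\nu(r)$, which is (D1).

Under (A2), let $n(r)$ be the Lebesgue measure of $\{f\le r\}$. Restricting the integral in (A2) to $\{r<f\le2r\}$ gives $n(2r)\le(1+4M)n(r)$. Taking $r=f(t)/2$ yields (D2) with $K=2+4M$.

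In both cases, convergence of $\int_0^1\bar\nu(f(t))\,dt$ implies (H$_2$), as shown in [11, Section 6]. The sector condition gives $|b(r)|\le Crh(r)$, and hence $\ell=0$. So parts 2 and 3 contain Kühn's zero–infinity test, and they give the value of $L$ when the sector condition is dropped.

Under Einmahl's hypotheses, (D2) holds, and $t\,b(f(t))/f(t)\to0$ by [6, Lemma 3.1(c)]. The finite sets $U$ of Section 4.3 satisfy $\max_{u\in U}V_u\ge(1-\varepsilon)^2V$. So part 1 reduces to (1).

## 6. Sharpness

By (3), the upper bound in (2) is an equality for processes without positive jumps. Brownian motion with $f(t)=\sqrt{2t\log\log(1/t)}$ near $0$ is an example with $L^+=1$.

For the lower bound, fix $k\ge1$. For $n\ge3$ put
$$t_n=2^{-n^2},\qquad p_n=(n\log^2n)^{-1/(k+1)}.$$
Then $\sum_n p_n^\lambda<\infty$ if and only if $\lambda\ge k+1$. Let $N^n$ be independent Poisson processes with rates $p_n/t_n$. Define
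$$X=\sum_{n\ge3}t_n^2N^n,\qquad f=t_n^2\ \text{ on }(t_{n+1},t_n],\qquad f=1\ \text{ on }(t_3,1].$$

**We have $L^+=k$.** Since $X$ is non-decreasing, $L^+=\limsup_nX_{t_n}/t_n^2$. The probability that some $N^j$ with $j<n$ jumps by time $t_n$ is at most $2n4^{-n}$. The terms with $j>n$ contribute at most $4^{-n}$ to $EX_{t_n}/t_n^2$. Both bounds are summable, so $L^+=\limsup_nN^n_{t_n}$. The variables $N^n_{t_n}$ are independent and Poisson with means $p_n$. The Borel–Cantelli lemmas give $L^+=k$.

**We have $\operatorname{crit}[\Phi_k]=k+1$.** Let $\lambda=k+\alpha$ with $0<\alpha<1$, and let $t\in[t_n/2,t_n]$. The function $q$ equals $t_n^2$ on an interval of length $p_n/t_n$. Restrict $v_1,\dots,v_k$ to the first half of that interval. There $tv_k\le2$, so this region has mass at least $cp_n^k$ under $t^ke^{-tv_k}dv$.

The labels in the second half of the interval give $Y_t^{v_k}\ge t_n^2Z$, where $Z$ is Poisson with mean at least $p_n/4$. For all $\theta\ge0$,
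$$Ee^{\theta(Z-\alpha)}\ge\max\big\{e^{-\theta\alpha},\,P(Z\ge1)e^{\theta(1-\alpha)}\big\}\ge P(Z\ge1)^\alpha\ge cp_n^\alpha .$$
Hence $\Phi_k(t,\lambda f(t))\ge cp_n^\lambda$. Since $\sum_np_n^\lambda=\infty$ for every $\alpha<1$, we get $\operatorname{crit}[\Phi_k]\ge k+1$. So the lower bound in (2) is attained, and the proof of Theorem 1 is complete.

**The closed form fails for this example.** Here $\int_0^1\bar\nu(f(t))\,dt<\infty$. For $t\in(t_{n+1},t_n]$, both $t|b(f(t))|/f(t)$ and $tV_{\pm1}(f(t))/f(t)^2$ are at most $(t/t_n)(p_n+4^{-n})$. So for every $\lambda>0$ and all large $n$,
$$G_{\pm1}(t,\lambda f(t))\le C_\lambda\big((t/t_n)(p_n+4^{-n})\big)^{k+1}.$$
It follows that $\operatorname{crit}[G_{\pm1}]=0$, whereas $L=k$. The doubling assumption in Theorem 3 therefore cannot be dropped. For general $f$, the value of $L$ can be produced by any finite number of jumps acting together, which is the effect that $\Phi_k$ records.

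## References

1. L. Alili, L. Chaumont, A new fluctuation identity for Lévy processes and some applications, *Bernoulli* 7 (2001), 557–569.
2. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge Univ. Press, 2009.
3. J. Bertoin, *Lévy Processes*, Cambridge Univ. Press, 1996.
4. J. Bertoin, R. A. Doney, R. A. Maller, Passage of Lévy processes across power law boundaries at small times, *Ann. Probab.* 36 (2008), 160–197; arXiv:math/0603274.
5. L. H. Y. Chen, Poincaré-type inequalities via stochastic integrals, *Z. Wahrsch. Verw. Gebiete* 69 (1985), 251–277.
6. U. Einmahl, LIL type behavior of multivariate Lévy processes at zero, *Trans. Amer. Math. Soc.* 372 (2019), 6437–6464; arXiv:1806.07184.
7. J. González Cázares, D. Kramer-Bang, A. Mijatović, Hölder continuity of the convex minorant of a Lévy process, arXiv:2207.12433.
8. N. C. Jain, W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, *Ann. Probab.* 15 (1987), 75–101.
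9. A. Khintchine, Sur la croissance locale des processus stochastiques homogènes à accroissements indépendants, *Izv. Akad. Nauk SSSR Ser. Mat.* 3 (1939), 487–508.
10. M. J. Klass, K. Nowicki, Uniformly accurate quantile bounds via the truncated moment generating function: the symmetric case, *Electron. J. Probab.* 12 (2007), 1276–1298.
11. F. Kühn, Upper functions for sample paths of Lévy(-type) processes, *Bernoulli* 28 (2022), 2874–2908; arXiv:2102.06541.
12. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge Univ. Press, 2017.
13. A. I. Martikainen, V. V. Petrov, On necessary and sufficient conditions for the law of the iterated logarithm, *Theory Probab. Appl.* 22 (1977), 16–23.
14. M. Savov, Small time two-sided LIL behavior for Lévy processes at zero, *Probab. Theory Related Fields* 144 (2009), 79–98.
15. M. Savov, Small time one-sided LIL behavior for Lévy processes at zero, *J. Theoret. Probab.* 23 (2010), 209–236.
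16. I. S. Wee, Y. K. Kim, General laws of the iterated logarithm for Lévy processes, *J. Korean Statist. Soc.* 17 (1988), 30–45.

Statement numbers in [4], [6], [7] and [11] refer to the arXiv versions.
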